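# Ribbon Operators and a Bordered Determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every ribbon $R$ determines an operator $S^R$ on symmetric functions, and Zabrocki found that $H^q_{1^k}=\sum_R q^{\operatorname{comaj}(R)}S^R$, summed over the ribbons of size $k$, adds a column to the Hall–Littlewood functions. We give a short direct proof. On the Cauchy kernel, the sum over ribbons is the multilinear expansion of a single determinant. The commutation relation with Jing's operator then follows by subtracting two determinants that differ in one row. We also correct the statement of that relation: it holds on Schur functions with at most $k$ rows, and this bound cannot be raised for any $k$.

## 1. Introduction

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q[q]$, with the notation of [5], and let $f^\perp$ be the adjoint of multiplication by $f$. Bernstein's operator and its conjugate are

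$$S_m=\sum_{j\ge0}(-1)^jh_{m+j}e_j^\perp,\qquad \tilde S_m=\omega S_m\omega=\sum_{j\ge0}(-1)^je_{m+j}h_j^\perp. \tag{1}$$

The first sends $s_\mu$ to the Jacobi–Trudi determinant $s_{(m,\mu)}$. Jing's operator [2], in the form used by Garsia [1], is

$$H^q_m=\sum_{j\ge0}q^jS_{m+j}h_j^\perp. \tag{2}$$

It builds the Hall–Littlewood functions row by row. For a partition $\mu=(\mu_1,\dots,\mu_k)$,

$$H_\mu[X;q]=H^q_{\mu_1}\cdots H^q_{\mu_k}1. \tag{3}$$

Trailing zeros are allowed, since $H^q_01=1$. We need no other fact about these functions.

Draw partitions in the French way. If $\lambda$ has $\ell\ge1$ rows and $r$ columns, put $\lambda^{rc}=(\lambda_2-1,\dots,\lambda_\ell-1)$. The rim $R=\lambda/\lambda^{rc}$ is a *ribbon* of size $k=\ell+r-1$, written $R\models k$. Number its cells $1,\dots,k$ from the top left to the bottom right, so that the cell in row $i$ and column $c$ gets the number $\ell-i+c$.

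An index $j\in\{1,\dots,k-1\}$ is a *descent* if cell $j+1$ is below cell $j$, and an *ascent* otherwise. Each subset of $\{1,\dots,k-1\}$ is the descent set of exactly one ribbon of size $k$. Let $\operatorname{comaj}(R)$ be the sum of the ascents. Following Zabrocki [6], set

$$S^R=s_{\lambda^{rc}}^\perp\tilde S_{\lambda'_1}\cdots\tilde S_{\lambda'_r},\qquad H^q_{1^k}=\sum_{R\models k}q^{\operatorname{comaj}(R)}S^R\quad(k\ge1),\qquad H^q_{1^0}=\tilde S_0. \tag{4}$$

Write $\Lambda_k$ for the span of the $s_\mu$ with $\ell(\mu)\le k$. The main theorem of [6] is the following.

**Theorem 1.** *For all $k\ge0$ and $m\ge0$,*

$$H^q_{m+1}H^q_{1^k}=H^q_{1^{k+1}}H^q_m\quad\text{on }\Lambda_k. \tag{5}$$

*Consequently, whenever $\ell(\mu)\le k$,*

$$H^q_{1^k}H_\mu[X;q]=H_{(\mu_1+1,\dots,\mu_k+1)}[X;q], \tag{6}$$

*and for every partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$,*

$$H^q_{1^{\lambda_1}}H^q_{1^{\lambda_2}}\cdots H^q_{1^{\lambda_\ell}}1=H_{\lambda'}[X;q]. \tag{7}$$

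In [6], relation (5) is printed without a domain. A restriction is necessary: **as an identity on all of $\Lambda$, the relation is false for every $k,m\ge0$** (Example 2 and Proposition 5). The range above contains every instance used in [6] to deduce (6) and (7). The sequel [7] quotes the theorem in the form (6).

To deduce (6), note from (2) that $H^q_m\Lambda_j\subseteq\Lambda_{j+1}$. We may therefore apply (5) repeatedly to get

$$H^q_{1^k}H^q_{\mu_1}\cdots H^q_{\mu_k}1=H^q_{\mu_1+1}\cdots H^q_{\mu_k+1}\tilde S_01,$$

and $\tilde S_01=1$. Formula (7) follows by using (6) to add the columns of $\lambda'$, shortest first. So only (5) remains to be proved.

**Example 2.** Take $k=1$ and $m=0$. Here $H^q_{1^1}=\tilde S_1$ and $H^q_{1^2}=\tilde S_2+q\tilde S_1\tilde S_1$. Both sides of (5) send $s_{(1)}\in\Lambda_1$ to $qs_{(2,1)}+q^2s_{(3)}$. For $s_{(1,1)}\notin\Lambda_1$ we have $\tilde S_1s_{(1,1)}=\omega s_{(1,2)}=0$ and $H^q_0s_{(1,1)}=qs_{(1,1)}$. Hence

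$$H^q_1H^q_{1^1}s_{(1,1)}=0,\qquad H^q_{1^2}H^q_0s_{(1,1)}=qs_{(2,2)}.$$

The only earlier argument for Theorem 1 that we know is the one in [6]. It introduces an involution on $\operatorname{Hom}(\Lambda,\Lambda)$, proves two lemmas about it, and derives a recursion for the ribbon operators. It then argues by induction on $k$, using a cancellation lemma and two exchange relations for vertex operators. The same recursion is used in [7] to write $H^q_{1^k}$ as a coefficient of a product. We use none of these steps. Our tools are the Cauchy identity, the bialternant formula and elementary operations on determinants.

The determinant that we reach is known from the theory of Macdonald polynomials. Kirillov and Noumi [3, Lemma 4.1] characterize column-adding operators by their action on a Cauchy kernel in $k$ auxiliary variables, and the idea of testing on that kernel is theirs. Equation (9) below is the Hall–Littlewood case of their condition. Its coefficient form (15) is, up to a change of alphabet, the Hall–Littlewood case of a determinant found by Lapointe, Lascoux and Morse [4, Corollary 4.3] for a differently defined creation operator. We do not assume either result. What we add is a direct identification of each ribbon operator with one term of this determinant (Section 2), and the derivation of (5) by bordering it (Section 3).

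## 2. Alternants and Ribbons

We use plethystic notation, with $\Omega=\sum_{n\ge0}h_n$. Operators act on the alphabet $X$ only, coefficient by coefficient in any other variables. Put

$$G=G(y)=\Omega[yX]=\sum_{n\ge0}h_ny^n,\qquad F_j=F_j(y)=y^j\,(G-q^j).$$

Let $Y_n=y_1+\dots+y_n$ and $\Delta_n=\prod_{i<j\le n}(y_i-y_j)$. The Cauchy identity and its reproducing property [5, I.4–I.5] read

$$\Omega[XY_n]=\prod_{i=1}^nG(y_i)=\sum_{\ell(\mu)\le n}s_\mu[X]s_\mu[Y_n],\qquad f^\perp\Omega[XY_n]=f[Y_n]\,\Omega[XY_n]. \tag{8}$$

The $s_\mu[Y_n]$ in this sum are linearly independent. So two operators that agree on $\Omega[XY_n]$ agree on $\Lambda_n$.

For series $f_1,\dots,f_n$ in $y$, write

$$|f_1,\dots,f_n|=\det\big(f_j(y_i)\big)_{1\le i,j\le n}.$$

Let $W_n$ stand for the list of columns $y^{n-1}G,\dots,yG,G$. Then $|W_n|=\Delta_n\,\Omega[XY_n]$.

**Theorem 3.** *For $k\ge0$,*

$$y_1\cdots y_k\,\Delta_k\;H^q_{1^k}\,\Omega[XY_k]=|F_{k-1},\dots,F_1,F_0|. \tag{9}$$

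The proof uses one rule for each kind of factor in $S^R$.

**Lemma 4.** *Let $L$ be a list, possibly empty, of powers of $y$. For $\ell(\nu)\le p$ and $0\le n\le p$,*

$$s_\nu^\perp\,|L,W_p|=|L,\;y^{\nu_1+p-1}G,\;y^{\nu_2+p-2}G,\;\dots,\;y^{\nu_p}G|, \tag{10}$$

$$\tilde S_n\,|L,W_{p+1}|=(-1)^n\,|L,\;y^{p-n},\;W_p|. \tag{11}$$

*Proof.* The columns of $L$ do not involve $X$. By Laplace expansion along them, we may assume that $L$ is empty. Then (10) is (8) combined with the bialternant formula $\Delta_p\,s_\nu[Y_p]=|y^{\nu_1+p-1},\dots,y^{\nu_p}|$.

By (1) and the one-row case of (10),

$$\tilde S_n|W_{p+1}|=\sum_{j\ge0}(-1)^je_{n+j}\,|y^{p+j}G,\;W_p|.$$

We may start this sum at $j=-n$, because each added determinant has a repeated column. Summing inside the first column turns that column into $(-1)^ny^{p-n}\,G\sum_{i\ge0}e_i(-y)^i=(-1)^ny^{p-n}$. ◇

*Proof (of Theorem 3).* We show that, in $k+1$ variables,

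$$H^q_{1^k}|W_{k+1}|=|F_{k-1},\dots,F_0,\,1|. \tag{12}$$

This gives (9) on setting $y_{k+1}=0$, since the last row becomes $(0,\dots,0,1)$ and $\Delta_{k+1}$ becomes $y_1\cdots y_k\Delta_k$.

For $k=0$, equation (12) is (11) with $n=p=0$. For $k\ge1$, take a ribbon $R=\lambda/\lambda^{rc}$ with $\ell$ rows and $r$ columns, where $\ell+r=k+1$. Set

$$a_c=\ell+c-1-\lambda'_c,\qquad d_i=\ell-i+\lambda_i.$$

The top cell of column $c$ has number $a_c+1$, and the last cell of row $i$ has number $d_i$. Thus $a_1=0$, the ascents of $R$ are $a_r>\dots>a_2$, and its descents are $d_2>\dots>d_\ell$.

Apply (11) with $n=\lambda'_c$ and $p=\ell+c-1$ for $c=r,\dots,1$ in turn. Then apply (10) with $\nu=\lambda^{rc}$ and $p=\ell$. The result is

$$S^R|W_{k+1}|=(-1)^{|\lambda|}\,|y^{a_r},\dots,y^{a_2},\,1,\;y^{d_2}G,\dots,y^{d_\ell}G,\,G|. \tag{13}$$

Sort the columns by decreasing exponent of $y$, placing the column $1$ last. That column moves past $\ell=\lambda'_1$ others. For $c\ge2$, the column $y^{a_c}$ moves past those $y^{d_i}G$ with $d_i>a_c$. These correspond to the rows $i\ge2$ that end in column $c$ or later, so there are $\lambda'_c-1$ of them.

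The sort therefore takes $|\lambda|-(r-1)$ transpositions. The remaining sign is $(-1)^{r-1}$, which is one minus sign for each ascent. Hence

$$q^{\operatorname{comaj}(R)}S^R|W_{k+1}|=|g_{k-1},\dots,g_1,\,G,\,1|,\qquad g_j=\begin{cases}y^jG&\text{if $j$ is a descent,}\\ -q^jy^j&\text{if $j$ is an ascent.}\end{cases} \tag{14}$$

As $R$ runs over the ribbons of size $k$, each of the $2^{k-1}$ choices of columns occurs once. By multilinearity the sum is $|F_{k-1},\dots,F_1,G,1|$. Subtracting the last column from the one before it gives (12). ◇

Although we will not need it, the coefficient of $\prod_iy_i^{\mu_i+k+1-i}$ in (9) gives, for $\ell(\mu)\le k$,

$$H^q_{1^k}s_\mu=\det\big(h_{\mu_i+1-i+j}-q^{k-j}\delta_{\mu_i+1-i+j,\,0}\big)_{1\le i,j\le k}. \tag{15}$$

This is the Jacobi–Trudi determinant of $s_{(\mu_1+1,\dots,\mu_k+1)}$, with any $h_0$ in column $j$ replaced by $1-q^{k-j}$.

## 3. Proof of Theorem 1

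We work in the integral domain $\Lambda((u))[[y_1,\dots,y_k]]$, where $(u-qy_i)^{-1}=\sum_{n\ge0}q^ny_i^nu^{-n-1}$. Let $\phi$ be the ring homomorphism $P[X]\mapsto P[X-(1-q)/u]$. The generating function form of (2) is

$$H(u)P:=\sum_{m\in\mathbb Z}u^mH^q_mP=G(u)\,\phi(P). \tag{16}$$

Since $\Omega[-(1-q)y/u]=(u-y)/(u-qy)$, we have

$$(u-qy)\,\phi(G)=(u-y)\,G,\qquad\text{and so}\qquad (u-qy)\,\phi(F_j)=uF_j-F_{j+1}. \tag{17}$$

*Proof (of Theorem 1).* Put $C=y_1\cdots y_k\Delta_k$ and $Q=\prod_{i=1}^k(u-qy_i)$. For a sequence $(v_j)_{0\le j\le k}$, define the bordered determinant

$$B(v_j)=\det\begin{pmatrix}v_k&\cdots&v_1&v_0\\ F_k(y_1)&\cdots&F_1(y_1)&F_0(y_1)\\ \vdots&&\vdots&\vdots\\ F_k(y_k)&\cdots&F_1(y_k)&F_0(y_k)\end{pmatrix}.$$

In $B(u^j)$, working from left to right, subtract from each column $u$ times the next one. The top row becomes $(0,\dots,0,1)$, and expansion along it gives

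$$B(u^j)=|uF_{k-1}-F_k,\;\dots,\;uF_0-F_1|.$$

So applying $H(u)$ to (9) and using the second formula of (17) in each row, we get

$$CQ\;H(u)H^q_{1^k}\,\Omega[XY_k]=G(u)\,B(u^j). \tag{18}$$

For the opposite order, the first formula of (17) gives

$$Q\,H(u)\,\Omega[XY_k]=\prod_{i=1}^k(u-y_i)\cdot\Omega[X(u+Y_k)].$$

Now $uC\prod_i(u-y_i)$ is exactly the prefactor in (9) for the $k+1$ variables $u,y_1,\dots,y_k$. Therefore

$$CQ\;uH^q_{1^{k+1}}H(u)\,\Omega[XY_k]=B\big(F_j(u)\big). \tag{19}$$

Subtract (19) from (18). Since $B$ is linear in its top row and $u^jG(u)-F_j(u)=q^ju^j$,

$$C\,\Big(H(u)H^q_{1^k}-uH^q_{1^{k+1}}H(u)\Big)\,\Omega[XY_k]=\frac{B(q^ju^j)}{Q}. \tag{20}$$

The numerator on the right is a polynomial in $u$ of degree at most $k$, and $1/Q$ involves only the powers $u^{-k},u^{-k-1},\dots$. So no positive power of $u$ occurs in (20). For $m\ge0$, take the coefficient of $u^{m+1}$ and cancel $C$:

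$$\big(H^q_{m+1}H^q_{1^k}-H^q_{1^{k+1}}H^q_m\big)\,\Omega[XY_k]=0.$$

By (8), this is (5). ◇

Finally, we check that neither bound in (5) can be relaxed.

**Proposition 5.** *Let $k\ge0$. For every $m\ge0$, the two sides of (5) differ on $e_{k+1}\in\Lambda_{k+1}$. For $m=-1$, they differ on $1$.*

*Proof.* If $\ell(\mu)=k+1$, then $H^q_{1^k}s_\mu$ is the coefficient in (12) of $\prod_{i=1}^{k+1}y_i^{\mu_i+k+1-i}$. This monomial contains every variable, while each term of the determinant omits one because of the column $1$. So $H^q_{1^k}$ kills every Schur function with exactly $k+1$ rows. In particular, the left side of (5) kills $e_{k+1}$.

By (2), $H^q_me_{k+1}=s_{(m,1^{k+1})}+qs_{(m+1,1^k)}$. The first term is zero if $m=0$ and has $k+2$ rows if $m>0$, so $H^q_{1^{k+1}}$ kills it. By (4), $H^q_{1^{k+1}}\equiv\tilde S_{k+1}$ modulo $q$. Hence

$$H^q_{1^{k+1}}H^q_me_{k+1}\equiv q\,s_{(m+2,2^k)}\not\equiv0\pmod{q^2}.$$

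For $m=-1$, the right side of (5) kills $1$ because $H^q_{-1}1=0$. By (6) and (3), the left side sends $1$ to $H^q_0(H^q_1)^k1$. By (16), this equals $h_1^k\ne0$ at $q=1$. ◇
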